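\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of Malcolm's bound on the $p$-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malcolm proved that if $G$ is a simple alternating, sporadic or rank one group
of Lie type, and $p$ is an odd prime divisor of $|G|$, then each element of $G$
is a product of at most three elements of order $p$. We give a short proof for
all the infinite families, based on joining cycles and on double transitivity.
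It uses no covering theorem, no generic structure constants and no computer.
The sporadic groups remain a finite calculation with their character tables.
\end{abstract}

\maketitle

\section{Introduction}

A non-abelian finite simple group is generated by any of its non-trivial
conjugacy classes, and it is natural to ask how long the resulting products
have to be. Given a prime divisor $p$ of $|G|$, write $I_p(G)$ for the set of
elements of order $p$. The \emph{$p$-width} $w_p(G)$ is the least $k$ for which
each element of $G$ is a product of at most $k$ members of $I_p(G)$. Malcolm
showed that $w_2(G)\leq 4$ for all such $G$ \cite{Inv}, and for odd primes he
obtained the following bound, which is best possible \cite[Thm.~1]{Mal}.

\begin{mainthm}\label{thm:main}
Suppose that the finite simple group $G$ is alternating, sporadic, or of Lie
type and rank one. Then $w_p(G)\leq 3$ for every odd prime divisor $p$ of $|G|$.
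\end{mainthm}

The proof in \cite{Mal} draws on a good deal of earlier work. The alternating
groups are deduced from a covering theorem of Dvir \cite{Dvir}; the direct
argument of \cite{MalAlt} needs Bertram's theorems \cite{Ber} and a long
division into cases. The groups of Lie type are treated using the class
products found by Arad, Chillag and Moran \cite[Ch.~4]{AH}, Guralnick and Malle
\cite{GM} and Orevkov \cite{Or}, together with calculations in CHEVIE and GAP.
That approach also gives the exact width in many cases, which we do not attempt.

None of these results is needed for the bound itself. Our method is to multiply
a given element by an element of order $p$ so as to reach a standard form that
is a product of two more. In $A_n$ the standard form is a single cycle. In a
group of rank one it is a fixed element with exactly two fixed points. The only
departure from this plan is for the Ree groups with $p\geq 5$, where a one-line
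character estimate is enough.

For the sporadic groups we have nothing simpler than a computer calculation
like that of \cite{Mal}. Section~\ref{sec:spor} gives the sum to be evaluated
and a short program for it. We have not rerun this calculation: its outcome is
the one reported by Malcolm. Nothing else from \cite{Mal} is used.

The tools have well-known antecedents. Products of permutations that give a
long cycle were studied in \cite{Ber,Dvir,EKS}, and Section~\ref{sec:alt} is in
the spirit of that work; chains of $p$-cycles also appear in \cite{MalAlt}.
Multiplying classes inside a Bruhat cell so as to reach a regular element of a
torus is an idea from the work of Ellers, Gordeev and Herzog \cite{EG,EGH}.
The trace calculation in Proposition~\ref{prop:classical} is a rank one
analogue of Steinberg's cross-section \cite{St}; see \cite{KKM} for related
calculations in $SL_2$.

\medskip
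\noindent\textbf{Remarks on notation and structure of the paper:}
We fix an odd prime divisor $p$ of $|G|$ and put
\[
S=\{x\in G \mid x^p=1\}=I_p(G)\cup\{1\}.
\]
This set is closed under conjugation and inversion, and $w_p(G)\leq 3$ if and
only if $G=S^3$. Permutations and matrices act on the right. The three parts of
Theorem~\ref{thm:main} are Theorems~\ref{thm:alt}, \ref{thm:lie}
and~\ref{thm:spor}, and each has its own section.

\section{Alternating groups}\label{sec:alt}

In this section $G=A_n$ with $n\geq p$. Note that $S$ is invariant under
conjugation by $\Sym(n)$.

\begin{thm}\label{thm:alt}
If $n\geq p$ then $A_n=S^3$.
\end{thm}

Fixed points are counted as orbits. By a \emph{cycle on $T$} we mean a
permutation that is transitive on $T$ and fixes all other points. Recall that
if $|T\cap T'|=1$, then the product of a cycle on $T$ and a cycle on $T'$ is a
cycle on $T\cup T'$.

\begin{lem}\label{lem:join}
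Let $g$ be a permutation, and let $T$ be a non-empty set of points meeting
exactly $m$ orbits of $g$. Let $\Delta$ be the union of these orbits.
\begin{enumerate}
\item If $|T|-m$ is even, there is a cycle $z$ on $T$ such that $\Delta$ is an
orbit of $gz$.
\item If $|T|-m$ is odd and $T$ contains distinct points $a$ and $ag$, there is
a cycle $z$ on $T$ such that $\{a\}$ and $\Delta\setminus\{a\}$ are orbits of
$gz$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $T=\{t_1,\dots,t_m\}$, take $z=(t_1,t_2)(t_1,t_3)\cdots(t_1,t_m)$. Each
transposition in turn joins two orbits. If $|T|>m$, remove two points $a,b$
from $T$, leaving a set $T'$ that still meets all $m$ orbits. By induction
there is a cycle $z'$ on $T'$ such that $\Delta$ is an orbit of $gz'$. Pick
$t\in T'$, and name $a,b$ so that $t,a,b$ occur in this cyclic order along
$gz'$. Right multiplication by $(t,a,b)$ cuts this cycle into three arcs and
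joins them into one cycle in the other cyclic order. So $z=z'(t,a,b)$ will do.

(2) The permutation $g'=g\cdot(a,ag)$ fixes $a$, and its other orbits are those
of $g$ with $a$ deleted. As $T\setminus\{a\}$ contains $ag$, it meets exactly
$m$ orbits of $g'$, with union $\Delta\setminus\{a\}$. Let $z'$ be given by (1)
for $g'$ and $T\setminus\{a\}$, and take $z=(a,ag)z'$.
\end{proof}

\begin{lem}\label{lem:cycle}
Every cycle of odd length $l\leq n$ lies in $S^2$.
\end{lem}

\begin{proof}
If $l\leq p$, a set of $p$ points containing the cycle meets $p-l+1$ of its
orbits. By Lemma~\ref{lem:join}(1), the product of the cycle with some
$p$-cycle is a $p$-cycle, as required.

For odd $l>p$ we show that some $l$-cycle in $\Sym(l)$ has the form $xy$, where
$x,y\in\Sym(l)$ have order $p$ and $x$ has a fixed point. This suffices, since
all $l$-cycles are conjugate in $\Sym(n)$. If $l<2p$, let $x$ be a $p$-cycle,
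and let $T$ consist of its $l-p$ fixed points and $2p-l$ other points. Then $T$
meets all $l-p+1$ orbits of $x$, and Lemma~\ref{lem:join}(1) provides $y$.

It remains to pass from $l$ to $l+p-1$. Let $u$ be a $p$-cycle through a fixed
point of $x$ and $p-1$ new points. Then $ux$ has order $p$, and $uxy$ is an
$(l+p-1)$-cycle. Its inverse $y^{-1}\cdot(ux)^{-1}$ has the required form,
because $y$ fixes the new points.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:alt}.}
Let $1\neq g\in A_n$. We find $z\in S$ such that $gz$ is a cycle. Being an even
permutation, this cycle has odd length, so $g\in S^3$ by Lemma~\ref{lem:cycle}.

Let $O_0,\dots,O_m$ be the non-trivial orbits of $g$. Choose $a_i\in O_i$ and
put $b_i=a_ig$. Write $m=k(p-1)+r$ with $0\leq r\leq p-2$, and for
$0\leq i<k$ set
\[
z_i=(b_{i(p-1)},\,a_{i(p-1)+1},\,\dots,\,a_{(i+1)(p-1)}).
\]
These $p$-cycles are disjoint, and each in turn joins $p$ orbits. Hence the
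non-trivial orbits of $h=gz_0\cdots z_{k-1}$ are
\[
O_0\cup\dots\cup O_{m-r},\quad O_{m-r+1},\quad\dots,\quad O_m.
\]
If $r=0$ we are done, so assume that $r\geq 1$.

At least $p$ points are fixed by all the $z_i$. This is clear if $k=0$, and
otherwise
\[
n-kp\geq 2(m+1)-kp\geq k(p-2)+4>p.
\]
Among them are the $r+2\leq p$ points $b_{m-r},\dots,b_m$ and $a_m$. Extend
these to a set $T$ of $p$ points fixed by all the $z_i$. Then $T$ meets every
non-trivial orbit of $h$, and it contains $a_m$ and $a_mh=b_m$. One of the two
parts of Lemma~\ref{lem:join} now gives a $p$-cycle $z_k$ on $T$ such that
$hz_k$ is a cycle. Take $z=z_0\cdots z_k$. \qed

\section{Rank one groups of Lie type}\label{sec:lie}

The simple groups of rank one are $PSL_2(q)$ for $q\geq 4$, $PSU_3(q)$ for
$q\geq 3$, ${}^2B_2(q)$ for $q=2^{2n+1}\geq 8$, and ${}^2G_2(q)$ for
$q=3^{2n+1}\geq 27$. The group ${}^2G_2(3)'\cong PSL_2(8)$ is included in the
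first family.

\begin{thm}\label{thm:lie}
If $G$ is one of these groups then $G=S^3$.
\end{thm}

Each of them has a doubly transitive action on a set $\Omega$ with the
following property. For distinct $\alpha,\beta\in\Omega$ we have
$G_\alpha=U\rtimes H$, where $U$ is regular on $\Omega\setminus\{\alpha\}$ and
$H=G_{\alpha\beta}$ (see \cite[Chs.~3, 4]{Wil}). Fix $w\in G$ interchanging
$\alpha$ and $\beta$. The elements taking $\alpha$ to $\beta$ are those of the
cosets $Uhw$ with $h\in H$. By double transitivity, every non-identity element
has a conjugate in one of these cosets. Put
\[
\Lambda=\{h\in H \mid S\cap Uhw\neq\emptyset\},
\]
and note that $\Lambda\neq\emptyset$.

\begin{lem}\label{lem:key}
Suppose that $\Lambda=H$, and that some $t\in H$ fixes only $\alpha$ and
$\beta$. Then $G=S^3$.
\end{lem}

\begin{proof}
If $u\in U$ commutes with $t$ then $t$ fixes $\beta u$, so $u=1$. Thus $t$ has
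$|U|$ conjugates under $U$, and these fill the coset $Ut$.

Let $1\neq g\in G$. After conjugating, we may assume that $g\in Uhw$ with
$h\in H$. Choose
\[
x\in S\cap Ut^{-1}hw,\qquad y\in S\cap Utw,\qquad z\in S\cap Uw.
\]
Both $gx^{-1}$ and $yz^{-1}$ lie in $UtU=Ut$, so they are conjugate. Hence
$gx^{-1}\in S^2$ and $g\in S^3$.
\end{proof}

\begin{prop}\label{prop:classical}
If $G=PSL_2(q)$ or $PSU_3(q)$ then $G=S^3$.
\end{prop}

\begin{proof}
We work in $L=SL_2(q)$ or $SU_3(q)$, over $F=\F_q$ or $\F_{q^2}$ respectively.
In the unitary case we write $\bar a=a^q$ and use the form
$x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$. The set $\Omega$ consists of the
$1$-spaces, or the isotropic $1$-spaces, and we take $\alpha$ and $\beta$ to be
spanned by the first and last basis vectors. If $\zeta$ generates $F^\times$,
then $\diag(\zeta,\zeta^{-1})$, respectively
$\diag(\zeta,\zeta^{q-1},\zeta^{-q})$, has distinct eigenvalues. Its image
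$t\in H$ therefore fixes only $\alpha$ and $\beta$. By Lemma~\ref{lem:key} it
remains to prove that $\Lambda=H$.

A coset $Uhw$ consists of the images of the matrices
\[
\begin{pmatrix}1&0\\ b&1\end{pmatrix}
\begin{pmatrix}0&\lambda\\ -\lambda^{-1}&0\end{pmatrix},
\qquad\text{respectively}\qquad
\begin{pmatrix}1&0&0\\ a&1&0\\ b&-\bar a&1\end{pmatrix}
\begin{pmatrix}0&0&\lambda\\ 0&-\bar\lambda/\lambda&0\\
\bar\lambda^{-1}&0&0\end{pmatrix}.
\]
Here $\lambda\in F^\times$ is fixed, and $a,b\in F$ are subject only to
$a\bar a+b+\bar b=0$ in the unitary case. Every $b\in F$ occurs, since the norm
map $\F_{q^2}\to\F_q$ is onto. The trace is $b\lambda$, respectively
$b\lambda-\bar\lambda/\lambda$, so it takes every value in $F$. An element of
$L$ of trace $\tau$ has characteristic polynomial $X^2-\tau X+1$, respectively
$X^3-\tau X^2+\bar\tau X-1$. So the characteristic polynomial of any element of
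$L$ occurs among the displayed matrices.

By the Cayley--Hamilton theorem, we now need only one element of $L$ whose
characteristic polynomial divides $X^p-1$. If $p\mid q$, the identity will do,
as $X^p-1=(X-1)^p$ and $p\geq 3$. If $p\mid q^2-1$, take an element of order
$p$ in $SL_2(q)$, or in $SU_2(q)\leq SU_3(q)$. Its eigenvalues are the distinct
$p$th roots of unity $\omega,\omega^{-1}$, together with $1$ in the unitary
case. For any other $p$ we have $L=SU_3(q)$, and an element of order $p$ has an
eigenvalue outside $F$. Its characteristic polynomial is then a cubic that does
not split over the finite field $F$, so again the roots are distinct.
\end{proof}

For the Suzuki and Ree groups we use the following standard facts
\cite{Suz,Ree,Ward}.
\begin{enumerate}
\item[(a)] In both families $H$ is cyclic of order $q-1$ and is inverted by
$w$. The pointwise stabiliser of three points has order at most $2$.
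\item[(b)] In ${}^2G_2(q)$ the group $U$ is a Sylow $3$-subgroup. All
involutions are conjugate, with centraliser $2\times PSL_2(q)$.
\item[(c)] In ${}^2G_2(q)$ the centraliser of an element of prime order
$p\geq 5$ has order $q\pm1$ or $q\pm\sqrt{3q}+1$. Every non-trivial irreducible
character has degree at least $q^2-q+1$.
\end{enumerate}

\begin{prop}\label{prop:twisted}
If $G={}^2B_2(q)$, or if $G={}^2G_2(q)$ and $p=3$, then $G=S^3$.
\end{prop}

\begin{proof}
By (a), a generator of $H$ fixes only $\alpha$ and $\beta$, so again we must
prove that $\Lambda=H$. For $h,k\in H$ we have $k^{-1}(Uhw)k=Uhk^{-2}w$. Hence
$\Lambda$ is a non-empty union of cosets of $H^2=\{k^2\mid k\in H\}$. For the
Suzuki groups $|H|$ is odd, and we are done.

For the Ree groups $|H|\equiv 2\pmod 4$, so $H^2$ has index $2$ and does not
contain the involution $j$ of $H$. By (b), $j$ lies in a subgroup $A_4$, so
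$j=xy^{-1}$ with $x$ and $y$ of order $3$. Now $y$ lies in a conjugate of $U$
and so fixes just one point, whereas $j$ fixes at least two. Thus $y$ moves a
fixed point of $j$. Conjugating $j$, $x$ and $y$ together, we may assume that
$\alpha j=\alpha$ and $\alpha y=\beta$, and then $\alpha x=\beta$ as well. So
$x\in Uh_1w$ and $y\in Uh_2w$ with $h_1,h_2\in\Lambda$, and
$j\in Uh_1h_2^{-1}$. As $|U|$ is odd, $h_1h_2^{-1}$ is an involution. Therefore
$\Lambda$ contains both cosets of $H^2$.
\end{proof}

The last case uses the classical formula of Frobenius (see
\cite[Ch.~1, \S10]{AH}). Let $N$ be a union of conjugacy classes of a finite
group $G$, and write $\chi(N)=\sum_{x\in N}\chi(x)$. Then the number of triples
in $N\times N\times N$ with product $g$ is
\begin{equation}\label{eq:frob}
\frac1{|G|}\sum_{\chi\in\Irr(G)}\frac{\chi(N)^3\,\chi(g^{-1})}{\chi(1)^2}.
\end{equation}

\begin{prop}\label{prop:ree}
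If $G={}^2G_2(q)$ and $p\geq 5$ then $G=S^3$.
\end{prop}

\begin{proof}
Let $x$ have order $p$. By column orthogonality and (c), we have
$\sum_\chi|\chi(x)|^2=|C_G(x)|<2q$. Since $q\geq 27$, it follows that for every
$g\in G$,
\[
\Bigl|\sum_{\chi\neq 1}\frac{\chi(x)^3\chi(g^{-1})}{\chi(1)^2}\Bigr|
\leq\sum_{\chi\neq1}\frac{|\chi(x)|^3}{\chi(1)}
<\frac{(2q)^{3/2}}{q(q-1)}<1.
\]
So \eqref{eq:frob} is non-zero when $N$ is the class of $x$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:lie}.}
Propositions \ref{prop:classical}--\ref{prop:ree} cover all four families. \qed

\section{Sporadic groups}\label{sec:spor}

Only the 26 sporadic groups are left.

\begin{thm}\label{thm:spor}
If $G$ is a sporadic simple group then $G=S^3$.
\end{thm}

\begin{proof}[Proof (by computer)]
The assertion is that \eqref{eq:frob}, with $N=S$, is non-zero on every
conjugacy class. This is a finite calculation in exact arithmetic with the
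character tables of \cite{Atlas}. The following GAP \cite{GAP} program
evaluates the sum for every group, every odd prime divisor and every class.
\begin{verbatim}
LoadPackage("ctbllib");;
check := function(name)
  local t, irr, n, o, p, S;
  t := CharacterTable(name);
  irr := List(Irr(t), ValuesOfClassFunction);
  n := SizesConjugacyClasses(t);  o := OrdersClassRepresentatives(t);
  for p in Difference(Set(Factors(Size(t))), [2]) do
    S := Filtered([1..Length(o)], i -> o[i] in [1,p]);
    if 0 in Sum(irr, c -> (n{S}*c{S})^3 / c[1]^2 * c) then
      return false;
    fi;
  od;
  return true;
end;;
ForAll(AllCharacterTableNames(IsSporadicSimple, true,
                              IsDuplicateTable, false), check);
\end{verbatim}
None of these sums vanishes, as was found in the calculation of
\cite[\S4]{Mal}. As stated in the introduction, we have not repeated that
calculation; the listing allows it to be checked directly from the tables.
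\end{proof}

\begin{rem*}
Calculations of this kind go back to the determination of the covering numbers
of the sporadic groups in \cite{AH,Zis}.
\end{rem*}

\end{document}
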